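\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\title{A cube-root exponent for coloring graphs and triple systems\\ with local conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We color the triples of an $N$-element set with $\exp\big((\log\log N)^{1/3+o(1)}\big)$ colors so that every five points span at least three colors. This improves Mubayi's bound $\exp\big(O(\sqrt{\log\log N})\big)$. The main step is an edge-coloring of $K_n$ with $\exp\big((\log n)^{1/3+o(1)}\big)$ colors in which every four vertices span at least three colors, improving Mubayi's 1998 bound $\exp\big(O(\sqrt{\log n})\big)$. We obtain the corresponding improvement in every uniformity.
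\end{abstract}

\section{Introduction}

A \emph{$(p,q)$-coloring} of the complete $k$-uniform hypergraph $K_N^k$ is an edge-coloring in which every $p$ vertices span at least $q$ colors. The Erd\H os--Gy\'arf\'as function $f_k(N,p,q)$ is the least number of colors in such a coloring; see \cite{EG,CFLS}. All logarithms are to base $2$, and $\log_{(j)}$ denotes the $j$-fold iterated logarithm.

\subsection*{Previous results}

For graphs, Mubayi \cite{M98} proved in 1998 that
\begin{equation}\label{eq:old2}
f_2(n,4,3)\le 2^{O(\sqrt{\log n})},
\end{equation}
and Eichhorn and Mubayi \cite{EM} proved the same bound for $f_2(n,5,4)$. Conlon, Fox, Lee and Sudakov \cite{CFLS2} showed that $f_2(n,p,p-1)\le 2^{(\log n)^{1-1/(p-2)+o(1)}}$ for each fixed $p\ge4$. Fox and Sudakov \cite{FS} proved the lower bound $f_2(n,4,3)=\Omega(\log n)$.

For triple systems, Conlon, Fox, Lee and Sudakov \cite{CFLS} asked whether $f_3(N,p,p-2)=(\log N)^{o(1)}$. Mubayi \cite{M16} settled the case $p=5$ by proving
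\begin{equation}\label{eq:old3}
f_3(N,5,3)\le 2^{O(\sqrt{\log\log N})}.
\end{equation}
Hu, Lin, Lu and Wang \cite{HLLW} extended this to every fixed $k\ge4$:
\begin{equation}\label{eq:oldk}
f_k(N,k+2,3)\le 2^{O\left(\sqrt{\log_{(k-1)} N}\right)}.
\end{equation}
To the best of our knowledge, \eqref{eq:old2}, \eqref{eq:old3} and \eqref{eq:oldk} are the best upper bounds previously known.

\subsection*{New results}

We lower the exponent $1/2$ to $1/3+o(1)$ in all three bounds.

\begin{theorem}\label{thm:triples}
For all sufficiently large $N$,
\[
f_3(N,5,3)\le 2^{4(\log\log N\cdot\log\log\log N)^{1/3}}.
\]
Moreover, there is a coloring with at most this many colors that is simultaneously a $(4,2)$-, a $(5,3)$- and a $(7,4)$-coloring of $K_N^3$.
\end{theorem}

\begin{theorem}\label{thm:graphs}
For $p\in\{4,5,6\}$ and all sufficiently large $n$,
\[
f_2(n,p,p-1)\le 2^{4(\log n\cdot\log\log n)^{1/3}}.
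\]
\end{theorem}

\begin{theorem}\label{thm:higher}
For every fixed $k\ge 2$ and all sufficiently large $N$,
\[
f_k(N,k+2,3)\le 2^{4\left(\log_{(k-1)}N\cdot\log_{(k)}N\right)^{1/3}}.
\]
\end{theorem}

The new ingredient is the graph coloring of Section~\ref{sec:graph}. We pass to hypergraphs by Erd\H os--Hajnal stepping-up, in the forms used in \cite{M16} and \cite{HLLW}. The proofs of all three theorems are self-contained.

\subsection*{The idea}

Our starting point is Mubayi's coloring, in the version given in \cite{CFLS}. A vertex is a string of $t$ blocks of $m$ bits each. The color of an edge records the contents of the first block where its ends differ, together with one bit per block saying whether the ends agree there. This uses $2^{O(m+t)}$ colors on $2^{mt}$ vertices, which gives \eqref{eq:old2}.

We instead arrange the blocks in $s$ rows of length $t$. For each row we record only the \emph{number} of blocks where the ends differ. The danger is cancellation: an agreement gained in one block could be offset by an agreement lost in another. To prevent it, we look at the first row where the ends differ and record, for each differing block of that row, a bipartition of the alphabet separating the two entries. These bipartitions cost only $O(t+\log m)$ bits in total. We thus use $2^{O(m+t+s\log t)}$ colors on $2^{mts}$ vertices.

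\section{The graph coloring}\label{sec:graph}

For distinct binary strings $x,y$ of the same length, let $\delta(x,y)$ be the first position where they differ. Strings are ordered lexicographically.

\begin{proposition}\label{prop:main}
For all positive integers $m,t,s$, the complete graph on $\{0,1\}^{mts}$ has an edge-coloring $\sigma$ with at most
\begin{equation}\label{eq:count}
2mt\cdot 2^{2m+3t}(t+1)^s
\end{equation}
colors and the following two properties.
\begin{itemize}
\item[\textup{(A)}] The color $\sigma(x,y)$ determines $\delta(x,y)$.
\item[\textup{(B)}] If $a,x,y$ are distinct and some edge at $a$ has color $\sigma(x,y)$, then $\sigma(a,x)\ne\sigma(a,y)$.
\end{itemize}
\end{proposition}

Let $Q=\{0,1\}^m$, regarded as an alphabet. For $u,v\in Q^t$, put
\[
D(u,v)=\{j\in[t]:u_j\ne v_j\},\qquad \dist(u,v)=|D(u,v)|.
\]
A tuple $B=(B_1,\dots,B_t)$ of subsets of $Q$ \emph{separates} the ordered pair $(u,v)$ if
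\[
u_j\in B_j\quad\text{and}\quad v_j\notin B_j\qquad\text{for every }j\in D(u,v).
\]
The following lemma is a standard random-partition argument.

\begin{lemma}\label{lem:sep}
There is a family $\mathcal B$ of at most $2mt\cdot4^t$ tuples such that every $(u,v)\in Q^t\times Q^t$ is separated by some member of $\mathcal B$.
\end{lemma}

\begin{proof}
If $B_1,\dots,B_t$ are independent uniformly random subsets of $Q$, then $B$ separates a given pair $(u,v)$ with probability $4^{-\dist(u,v)}\ge4^{-t}$. Take $2mt\cdot4^t$ such tuples independently. The probability that none separates a given pair is at most $e^{-2mt}$. There are $2^{2mt}$ pairs, and $2^{2mt}e^{-2mt}<1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Fix $\mathcal B$ as in Lemma~\ref{lem:sep}, and for each $(u,v)$ fix a tuple $B(u,v)\in\mathcal B$ separating it. Cut each vertex $x$ into $s$ consecutive \emph{rows} $x^1,\dots,x^s\in Q^t$, each consisting of $t$ consecutive blocks of $m$ bits. Define the symmetric function
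\[
h(x,y)=\big(\dist(x^1,y^1),\dots,\dist(x^s,y^s)\big)\in\{0,1,\dots,t\}^s.
\]
Given an edge with ends $x<y$, let $r$ be the first index with $x^r\ne y^r$. Put $u=x^r$, $v=y^r$ and $i=\min D(u,v)$. The color of the edge is
\[
\sigma(x,y)=\sigma(y,x)=\big(h(x,y),\ D(u,v),\ u_i,\ v_i,\ B(u,v)\big).
\]
The five entries take at most $(t+1)^s$, $2^t$, $2^m$, $2^m$ and $2mt\cdot4^t$ values respectively. This gives \eqref{eq:count}.

The first entry determines $r$, and the second determines $i$. The third and fourth determine the first differing bit inside block $i$ of row $r$. This proves (A).

For (B), assume $x<y$, keep the notation $r,u,v,i$, and write $D=D(u,v)$ and $B=B(u,v)$. Suppose $\sigma(a,b)=\sigma(x,y)$. Then the edge $ab$ has the same $r$, $D$, $i$ and $B$ as the edge $xy$. Put $w=a^r$.

Suppose first that $a<b$. Then $w_i=u_i$, and $w_j\in B_j$ for every $j\in D$. Since $v_j\notin B_j$ for $j\in D$, the row $w$ differs from $v$ at \emph{every} position of $D$. It differs from $u$ at no more than $|D|-1$ positions of $D$, because $w_i=u_i$. Outside $D$, the rows $u$ and $v$ coincide. Therefore
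\[
\dist(w,u)<\dist(w,v).
\]

Suppose instead that $a>b$. Then $w_i=v_i$, and $w_j\notin B_j$ for every $j\in D$, whereas $u_j\in B_j$. The same argument gives $\dist(w,v)<\dist(w,u)$.

In both cases $h(a,x)$ and $h(a,y)$ differ in coordinate $r$. Hence $\sigma(a,x)\ne\sigma(a,y)$.
\end{proof}

\subsection*{Choice of parameters}

Given a large integer $n$, put $L=\log n$ and $\lambda=(2L\log L)^{1/3}$, and take
\[
m=\lceil\lambda/2\rceil,\qquad t=\lceil\lambda/3\rceil,\qquad s=\lceil 3\lambda/\log L\rceil.
\]
Then $mts\ge\lambda^3/(2\log L)=L$, so we can restrict $\sigma$ to a set of $n$ vertices. Since $\log(t+1)=(\frac13+o(1))\log L$, each of $2m$, $3t$ and $s\log(t+1)$ is $(1+o(1))\lambda$. Also $\log(2mt)=o(\lambda)$. By \eqref{eq:count}, the number $R(n)$ of colors used satisfies
\begin{equation}\label{eq:R}
\log R(n)\le\big(3\cdot2^{1/3}+o(1)\big)(\log n\cdot\log\log n)^{1/3}.
\end{equation}
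As $3\cdot2^{1/3}<4$, Theorem~\ref{thm:graphs} follows from the next lemma.

\begin{lemma}\label{lem:cliques}
For $1\le p\le6$, every set of $p$ vertices spans at least $p-1$ colors of $\sigma$.
\end{lemma}

\begin{proof}
We use induction on $p$, the case $p=1$ being trivial. Let $X$ be a set of $p\ge2$ vertices. Split $X$ into two nonempty sets $Y,Z$ according to the first bit that is not constant on $X$, with $|Y|\le|Z|$. By (A), no color used between $Y$ and $Z$ occurs inside $Y$ or inside $Z$.

We have $|Y|\le3$, and by induction $Y$ is not a monochromatic triangle. So there is $a\in Y$ whose $|Y|-1$ edges inside $Y$ have distinct colors. Let $g\le2$ be the number of these colors that also occur inside $Z$. Let $z\ge|Z|-1$ be the number of colors inside $Z$, and let $w\ge1$ be the number of colors between $a$ and $Z$. Then $X$ spans at least
\[
z+(|Y|-1-g)+w
\]
colors. If $g\ge1$, then $w\ge2$ by (B). Thus if $g\le1$, we have $w\ge g+1$, and the total is at least $p-1$.

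If $g=2$, then $|Y|=|Z|=3$. Either $z=3$ and $w\ge2$, or $z=2$. In the latter case every edge of $Z$ has a color that occurs at $a$, so $w=3$ by (B). In both cases the total is at least $5$.
\end{proof}

\begin{remark}
The only non-explicit step is Lemma~\ref{lem:sep}. One can instead take all $(2m)^t$ tuples in which each $B_j$ is defined by prescribing one of the $m$ bits. With $m=\lceil L^{1/3}(\log L)^{2/3}\rceil$ and $t=s=\lceil(L/\log L)^{1/3}\rceil$, this gives an explicit coloring of $K_n$ with properties (A) and (B) and $2^{O((\log n)^{1/3}(\log\log n)^{2/3})}$ colors.
\end{remark}

\section{Triple systems}\label{sec:triples}

Let $\sigma$ be the coloring of $K_n$ constructed above, with its vertices relabeled $1,\dots,n$. We color the triples of $\{0,1\}^n$ by the stepping-up rule of \cite{M16}.

For $X\subseteq\{0,1\}^n$, put $\Delta(X)=\{\delta(x,y):x,y\in X,\ x\ne y\}$. If $|X|\ge2$, the \emph{root} of $X$ is the first coordinate $a$ that is not constant on $X$. The \emph{sides} of $X$ are the nonempty sets
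\[
X_\eps=\{x\in X:x(a)=\eps\},\qquad \eps\in\{0,1\}.
\]
Every element of $\Delta(X_\eps)$ is larger than $a$.

A triple $T$ with root $a$ has exactly one side $T_\eps=\{y,z\}$ of size two, and $\Delta(T)=\{a,\delta(y,z)\}$. Define
\[
\chi(T)=\big(\sigma(a,\delta(y,z)),\ \eps\big).
\]
We call $\eps$ the \emph{sign} of the triple and of its color. The coloring $\chi$ uses at most $2R(n)$ colors. Write $c(X)$ for the number of colors on the triples of $X$.

Let $X$ have root $a$. A \emph{crossing color} of $X$ is the color of a triple of $X$ that meets both sides. The crossing colors are exactly the pairs $(\sigma(a,d),\eps)$ with $d\in\Delta(X_\eps)$. Their number is therefore $\kappa_0(X)+\kappa_1(X)$, where
\[
\kappa_\eps(X)=\big|\{\sigma(a,d):d\in\Delta(X_\eps)\}\big|.
\]
Note that $\kappa_\eps(X)\ge1$ whenever $|X_\eps|\ge2$.

\begin{lemma}\label{lem:root}
Let $X\subseteq\{0,1\}^n$ have root $a$.
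\begin{itemize}
\item[\textup{(i)}] If a triple $T\subseteq X_\eps$ has a crossing color of $X$, and $\Delta(T)=\{b,d\}$, then $\sigma(a,b)\ne\sigma(a,d)$. In particular $\kappa_\eps(X)\ge2$.
\item[\textup{(ii)}] If $\kappa_\eps(X)=1$, then $c(X)\ge\kappa_0(X)+\kappa_1(X)+c(X_\eps)$.
\item[\textup{(iii)}] If $3\le|X|\le7$ and all triples of $X$ have the same sign, then $c(X)\ge|X|-2$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), the color $\sigma(b,d)$ occurs on an edge at $a$, and $a\notin\{b,d\}$, so (B) applies. Part (ii) follows, since by (i) no triple of $X_\eps$ has a crossing color of $X$.

For (iii), let $\eps$ be the common sign and $p=|X|$. Every $Z\subseteq X$ with $|Z|\ge2$ has $|Z_{1-\eps}|=1$. Removing this singleton side repeatedly lists $X$ as $x_1,\dots,x_p$, with successive roots $d_1<\dots<d_{p-1}$ and $\delta(x_i,x_j)=d_i$ for $i<j$. For $i<j<p$, the triple $\{x_i,x_j,x_p\}$ has color $(\sigma(d_i,d_j),\eps)$. Now apply Lemma~\ref{lem:cliques} to $\{d_1,\dots,d_{p-1}\}$.
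\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triples}]
Take $n=\lceil\log N\rceil$ and restrict $\chi$ to $N$ points. By \eqref{eq:R}, the number of colors is within the stated bound. We verify the three local conditions; (i)--(iii) refer to Lemma~\ref{lem:root}.

\medskip\noindent\emph{Four points span at least two colors.}
This is clear if both signs occur, and otherwise follows from (iii).

\medskip\noindent\emph{Five points span at least three colors.}
Suppose $|X|=5$ and $c(X)\le2$. By (iii), both signs occur, so there is exactly one color of each sign. Hence the larger side $X_\eps$ has $\kappa_\eps(X)=1$. If the sides have sizes $3$ and $2$, then (ii) gives $c(X)\ge2+1$. If they have sizes $4$ and $1$, then (ii) and the four-point case give $c(X)\ge1+2$. Both are contradictions.

\medskip\noindent\emph{Seven points span at least four colors.}
Suppose $|X|=7$ and $c(X)\le3$. By (iii), both signs occur. Complementing all strings exchanges the signs, so we may assume that $X$ spans exactly one color of sign $0$ and at most two of sign $1$.

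The larger side $X_\eps$ has $\kappa_\eps(X)\ge2$. Indeed, otherwise (ii) gives $c(X)\ge2+2$ when $|X_\eps|=4$, and $c(X)\ge1+3$ when $|X_\eps|\ge5$. Thus the larger side is $Y=X_1$, we have $\kappa_1(X)=2$, and both colors of sign $1$ are crossing colors of $X$. We claim:
\begin{quote}
$(*)$\quad If $Z\subseteq Y$ has sides of sizes $1$ and $3$, in either order, then some triple of $Z$ has a color that is not a crossing color of $X$.
\end{quote}
To see this, note that $\Delta(Z)$ has three elements, and each pair of them equals $\Delta(T)$ for some triple $T\subseteq Z$. If $(*)$ failed, (i) would give $\kappa_1(X)\ge3$.

If $|X_0|=3$, then $\kappa_0(X)=1$ and (ii) gives $c(X)\ge1+2+1$, a contradiction. If $|X_0|=2$, then all three colors are crossing colors of $X$. The five-element set $Y$ has a side of size at least $3$, and this contradicts $(*)$.

It remains to treat $|Y|=6$. A triple of sign $1$ in $Y_1$, together with a point of $Y_0$, would violate $(*)$. So all triples of $Y_1$ have the unique color of sign $0$. The four-point case gives $|Y_1|\le3$, and hence $|Y_0|\ge3$. It follows that $\kappa_0(Y)=1$ and that the color of sign $0$ is a crossing color of $Y$. By (i) applied to $Y$, all triples of $Y_0$ have sign $1$. Any four points of $Y_0$ would therefore have sides of sizes $1$ and $3$ and violate $(*)$.

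Thus $|Y_0|=|Y_1|=3$. The triple $Y_1$ has the color of sign $0$, so (i) gives $\kappa_1(Y)\ge2$. Now (ii), applied to $Y$ and its side $Y_0$, gives $c(Y)\ge1+2+1$. This is the final contradiction.
\end{proof}

\section{Higher uniformities}

The next lemma is essentially the stepping-up argument of Hu, Lin, Lu and Wang \cite{HLLW}. We include a proof to make clear that it works for any starting coloring.

\begin{lemma}\label{lem:step}
Let $k\ge4$. Suppose $K_n^{k-1}$ has a coloring $\psi$ with $R$ colors that is both a $(k,2)$- and a $(k+1,3)$-coloring. Then $K_{2^n}^k$ has a coloring with at most $2R+k^k$ colors that is both a $(k+1,2)$- and a $(k+2,3)$-coloring.
\end{lemma}

\begin{proof}
The \emph{sequence} of a set $x_1<\dots<x_p$ in $\{0,1\}^n$ is $(\delta_1,\dots,\delta_{p-1})$, where $\delta_i=\delta(x_i,x_{i+1})$. For $x<y<z$ we have the standard facts
\[
\delta(x,y)\ne\delta(y,z),\qquad \delta(x,z)=\min\{\delta(x,y),\delta(y,z)\}.
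\]
So consecutive terms of a sequence are distinct. If $\delta_{i-1}<\delta_i>\delta_{i+1}$, then deleting the point $x_i$ simply deletes the term $\delta_i$; in particular $\delta_{i-1}\ne\delta_{i+1}$.

The \emph{type} of a $k$-set records which of $<,=,>$ holds between each two terms of its sequence. Color a $k$-set by its type and, if its sequence is monotone, also by $\psi(\{\delta_1,\dots,\delta_{k-1}\})$. This uses at most $2R+k^k$ colors.

Suppose $x_1<\dots<x_p$ has a monotone sequence. Then every subsequence $(\delta_i)_{i\in I}$ with $|I|=k-1$ is the sequence of a $k$-subset. Take $\{x_i:i\in I\}\cup\{x_p\}$ in the increasing case, and $\{x_1\}\cup\{x_{i+1}:i\in I\}$ in the decreasing case. Such a set therefore spans at least two colors if $p=k+1$, and at least three if $p=k+2$, all of monotone type.

Put $E_j=\{x_j,\dots,x_{j+k-1}\}$. If $E_j$ and $E_{j+1}$ have the same type, then the sequence of $E_j\cup E_{j+1}$ is monotone. This proves the $(k+1,2)$ property.

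Now let $p=k+2$. We may assume that the sequence is not monotone. If $E_1$ and $E_2$ have the same type, then their union spans two colors of monotone type. The last three terms of the full sequence are then not monotone, so $E_3$ gives a third color. The case where $E_2$ and $E_3$ have the same type is symmetric. If all three types differ, we are also done.

So assume that $E_1$ and $E_3$ have the same type, and $E_2$ has a different one. The pattern of rises and falls then has period two, so rises and falls alternate. We show that deleting one point produces three consecutive monotone terms.
\begin{itemize}
\item Suppose $\delta_1>\delta_2<\delta_3>\delta_4<\delta_5$. Delete $\delta_3$. Then either $\delta_1>\delta_2>\delta_4$ or $\delta_2<\delta_4<\delta_5$.
\item Suppose $\delta_1<\delta_2>\delta_3<\delta_4>\delta_5$. If $\delta_1<\delta_3$, delete $\delta_2$ to obtain $\delta_1<\delta_3<\delta_4$. If $\delta_1>\delta_3$, then $\delta_3>\delta_5$ because $E_1$ and $E_3$ have the same type. Delete $\delta_4$ to obtain $\delta_2>\delta_3>\delta_5$.
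\end{itemize}
The new sequence has $k\ge4$ terms, so we can also delete the first or the last point while keeping these three terms. The resulting $k$-set has a non-alternating sequence. Its color thus differs from those of $E_1$ and $E_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
The cases $k=2,3$ are contained in Theorems~\ref{thm:graphs} and~\ref{thm:triples}. For $k\ge4$, obtain $n$ from $N$ by applying $x\mapsto\lceil\log x\rceil$ a total of $k-2$ times, so that $n=\log_{(k-2)}N+O(1)$. Start with the coloring $\chi$ of $K_{2^n}^3$ and apply Lemma~\ref{lem:step} for the uniformities $4,\dots,k$. This gives a $(k+2,3)$-coloring on at least $N$ points with at most $2^{k-2}R(n)+O_k(1)$ colors. The bound follows from \eqref{eq:R}.
\end{proof}

\section{Concluding remarks}

Improving the graph bound was necessary in order to improve the exponent in \eqref{eq:old3}. Let $F_k(r,p,q)$ be the least $N$ with $f_k(N,p,q)>r$. By \cite[Theorem 1.4]{CFLS},
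\[
F_3(r,5,3)\le r^{\binom{F_2(r,4,3)}{2}}\qquad(r\ge3).
\]
Apply this with $r=f_3(N,5,3)$, which is at most $\log N$ for large $N$. It gives
\[
f_3(N,5,3)\ge f_2\big(\lfloor(\log N)^{1/3}\rfloor,4,3\big).
\]
With the bound of Fox and Sudakov \cite{FS}, this yields $f_3(N,5,3)=\Omega(\log\log N)$. A large gap remains, and we do not know whether the exponent $1/3$ is optimal.

We do not settle whether $f_3(N,p,p-2)=(\log N)^{o(1)}$ for $p\ge6$. The rule of Section~\ref{sec:triples} cannot give a $(6,4)$-coloring from any graph coloring $\sigma$ with fewer than $n-1$ colors. For such a $\sigma$ there are $1<b<d$ with $\sigma(1,b)=\sigma(1,d)$. Writing $e_i$ for the unit vectors and $T=\{0,e_b,e_b+e_d\}$, the six points of $T\cup(T+e_1)$ span at most three colors.

\end{document}
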